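\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\biboptions{numbers,sort&compress}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,topsep=3pt,itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}
\newcommand{\NN}{\mathbb N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}

\begin{document}
\begin{frontmatter}
\title{Scott-closed sets determine a core-compact meet-continuous dcpo
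only if it is continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that a core-compact meet-continuous dcpo is determined,
among all dcpos, by its lattice of Scott-closed sets if and only if it
is continuous. Every non-continuous one shares this lattice both with a
locally compact sober dcpo and with a dcpo that is neither sober nor
locally compact. No countability or lattice hypothesis is needed. In
the second-countable case, the number of isomorphism types of dcpos
with the given lattice is either \(1\) or \(2^{2^{\aleph_0}}\).
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:introduction}

The lattice \(\Gamma(P)\) of Scott-closed subsets of a dcpo \(P\)
determines the sobrification of its Scott space, but it need not
determine \(P\) \cite{HGJX2018}. One calls \(P\) \emph{\(C_\sigma\)-unique}
when every dcpo \(Q\) with \(\Gamma(Q)\cong\Gamma(P)\) is isomorphic to
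\(P\). Continuous and quasicontinuous dcpos have this property
\cite{ZhaoXu2018}. Chen \cite[Theorem~6.4]{Chen2026} constructed a
particular locally compact sober complete lattice with a proper
sub-dcpo having the same Scott-closed-set lattice. That sub-dcpo is
second countable, core-compact and meet-continuous, but not sober,
which answers a question of Jia \cite[Question~4.5.8]{Jia2018}.

Several related results are known. A core-compact meet-continuous dcpo
is sober if its principal ideals are complete lattices
\cite[Corollary~5.4]{XuJi2026}. Extending work with Zhang
\cite{HeZhang2026}, He proved that all locally compact meet-continuous
dcpos are sober \cite{He2026a}, and he then constructed a locally
compact dcpo that is not sober \cite{He2026b}. Chen and He reduced
\(C_\sigma\)-uniqueness to a condition on Skula-dense sub-dcpos
\cite{ChenHe2026}. These results leave open which core-compact
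meet-continuous dcpos behave like Chen's lattice.

We show that all the non-continuous ones do. For a core-compact
meet-continuous dcpo \(P\) of any cardinality, Theorem~\ref{thm:main}
gives
\[
\begin{aligned}
 P\text{ is continuous}
 &\iff P\text{ is }C_\sigma\text{-unique}\\
 &\iff \text{every dcpo }Q\text{ with }\Gamma(Q)\cong\Gamma(P)
        \text{ is sober}.
\end{aligned}
\]
Thus every non-continuous member of this class, and in particular every
non-continuous compact unital semilattice, yields a counterexample to
Jia's question. For second-countable \(P\) we also count the dcpos
\(Q\), and we identify the points of the sobrification that occur in
all of them. Neither core-compactness nor meet-continuity can be
omitted from the first equivalence.

The argument takes place in the sobrification \(X\) of \(P\). We first
show that \(X\) carries its own Scott topology; here we adapt ideas
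from \cite{He2026a}. Next, below a point at which continuity fails, we
find a well-ordered family of layers that contains approximating
sequences for every purpose, although no point of a layer is above a
point of an earlier one. Finally, we assemble sub-dcpos from these
layers. Using a well-ordering in this way to control directed suprema
is Chen's idea. His selection depends on coordinates and on
localization cardinals adapted to his lattice. Ours uses a tower of
dense lower sets and an almost disjoint coding, in the spirit of the
refinement method of Balcar and Vojt\'a\v s \cite{BalcarVojtas1980}.

\section{Preliminaries}\label{sec:preliminaries}

We write \(\NN\) for the non-negative integers and \(\cc\) for
\(2^{\aleph_0}\). Directed sets are nonempty. A \(T_0\) space is
ordered by specialization, and \(\up A\), \(\dn A\) denote the upper
and lower sets generated by \(A\). The notation \(r_i\uparrow q\) means
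that \(r_0\leq r_1\leq\cdots\) and \(\sup_ir_i=q\). A \emph{sub-dcpo}
is a subset closed under the directed suprema of the ambient dcpo. A
point is \emph{first countable} if it has a countable neighbourhood
base.

For a dcpo \(P\), the Scott topology is \(\sigma(P)\) and the Scott
space is \(\Sigma P\); topological adjectives applied to \(P\) refer to
\(\Sigma P\). In particular, \(P\) is \emph{core-compact} if
\(\sigma(P)\) is a continuous lattice. It is \emph{meet-continuous} if,
whenever \(E\) is directed and \(x\leq\sup E\), every Scott-open
neighbourhood of \(x\) meets \(\dn x\cap\dn E\).

We use the following standard facts from \cite{CLD2003}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{fact:sober}
A sober space is a dcpo, and its open sets are Scott open. It is
well-filtered: an open set containing the intersection of a filtered
family of compact saturated sets contains a member of the family
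(Theorem~II-1.21).
\item\label{fact:lc}
A core-compact sober space is locally compact (Theorem~V-5.6).
\item\label{fact:product}
If a dcpo \(P\) is core-compact, then
\(\Sigma(P\times P)=\Sigma P\times\Sigma P\) (Theorem~II-4.13).
\item\label{fact:continuous}
A continuous dcpo is sober, and each of its points has a neighbourhood
base of sets of the form \(\up a\) (Section~II-1).
\end{enumerate}

\section{A transfer criterion}\label{sec:transfer}

In this section \(P\) is any dcpo, and \(X\supseteq P\) is the
sobrification of \(\Sigma P\), with open-set lattice \(\mathcal O(X)\).
Arrows, closures and interiors without a subscript refer to \(X\).

\begin{definition}
A \emph{realization} is a sub-dcpo \(D\subseteq X\) for which
\(V\mapsto V\cap D\) is an isomorphism from \(\mathcal O(X)\) onto
\(\sigma(D)\).
\end{definition}

The next lemma is a version of the criterion in
\cite[Section~3]{ChenHe2026}; compare \cite[Theorem~3.1]{Chen2026}.

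\begin{lemma}\label{lem:transfer}
A dcpo \(Q\) satisfies \(\Gamma(Q)\cong\Gamma(P)\) exactly when it is
isomorphic to a realization. A realization is sober only if it equals
\(X\), and an order isomorphism between realizations extends to a
homeomorphism of \(X\). A sub-dcpo \(D\subseteq X\) is a realization
if and only if:
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1}
\(D\cap V\cap\dn x\neq\varnothing\) whenever \(x\in V\in\mathcal O(X)\);
\item\label{D2}
\(D\cap\cl A=A\) for every Scott-closed subset \(A\) of \(D\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(\Gamma(Q)\cong\Gamma(P)\), the two sobrifications are
homeomorphic. Hence \(\Sigma Q\) embeds in \(X\) so that restriction of
open sets is an isomorphism. For directed \(E\subseteq Q\), every open
neighbourhood of \(\sup_QE\) meets \(E\), so \(\sup_QE=\sup_XE\).
Thus \(Q\) is a realization. The converse is immediate. The inclusion
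of a realization into \(X\) is a sobrification map, which gives the
second sentence.

For a sub-dcpo \(D\), restriction maps \(\mathcal O(X)\) into
\(\sigma(D)\), and \ref{D2} says that it is onto. Condition \ref{D1}
says that \(V=\up(V\cap D)\) for every open \(V\), so it makes
restriction an order embedding. If \ref{D1} fails for \(x\in V\), the
distinct open sets \(V\) and \(V\setminus\dn x\) have the same trace.
\end{proof}

Call \(p\in X\) a \emph{point of continuity} if every open
neighbourhood of \(p\) contains some \(a\) with \(p\in\intr\up a\).

\begin{lemma}\label{lem:continuity}
A point of continuity belongs to every realization. If all points of
\(X\) are points of continuity, then \(P=X\) is continuous and is the
only realization.
\end{lemma}

\begin{proof}
Let \(p\) be a point of continuity and \(D\) a realization, and put
\(E=\{d\in D:p\in\intr\up d\}\). Every open \(V\ni p\) meets \(E\):
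take \(a\in V\) with \(p\in\intr\up a\), and then
\(d\in D\cap V\cap\dn a\). The choice
\(V=\intr\up d_1\cap\intr\up d_2\) shows that \(E\) is directed, and it
follows that \(p=\sup E\in D\). Each member of \(E\) is way below \(p\)
in \(D\). Applying this to all points, and in particular to \(D=P\),
proves the second assertion.
\end{proof}

\section{The ambient space \texorpdfstring{\(X\)}{X}}\label{sec:ambient}

From here on, except in Section~\ref{sec:hypotheses}, \(P\) is
core-compact and meet-continuous. Then \(X\) is locally compact by
\ref{fact:lc}. Lemmas~\ref{lem:lower}--\ref{lem:states} follow the line
of \cite[Section~5]{He2026a}, where common lower bounds, increasing
sequences and first countable points are used to prove sobriety of
locally compact meet-continuous dcpos. We give full proofs, because
\(X\) is not yet known to be a Scott space and because we need extra
control over the sequences.

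\subsection{Common lower bounds}

For open sets \(V'\) and \(V\), write \(V'\lhd V\) if
\(V'\subseteq K\subseteq V\) for some compact \(K\), and any two points
of \(V'\) have a common lower bound in \(V\). This relation persists
when \(V'\) is shrunk or \(V\) is enlarged.

\begin{lemma}\label{lem:lower}
Let \(V\subseteq X\) be open and let \(A\subseteq X\) be a lower set.
\begin{enumerate}
\item\label{low:open} The set \(\up(V\cap A)\) is open.
\item\label{low:closure}
If \(x\in V\cap\cl A\), then \(V\cap A\cap\dn x\neq\varnothing\).
\item\label{low:shrink}
Every \(x\in V\) has an open neighbourhood \(V'\lhd V\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(W=P\cap\up(V\cap A\cap P)\). If \(E\subseteq P\) is directed and
\(\sup E\geq a\in V\cap A\cap P\), then \(V\cap P\) meets
\(\dn a\cap\dn E\), so \(E\) meets \(W\). Hence \(W\in\sigma(P)\). By
\ref{D1} for \(P\), the open subset of \(X\) with trace \(W\) is
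\(\up W=\up(V\cap A)\). This proves \ref{low:open}. For
\ref{low:closure}, the open neighbourhood \(\up(V\cap\dn x)\) of \(x\)
meets the lower set \(A\).

For \ref{low:shrink}, consider the pairs in \(P\times P\) with a common
lower bound in \(V\cap P\). This set is Scott open in each variable by
\ref{low:open}, hence Scott open, hence open in
\(\Sigma P\times\Sigma P\) by \ref{fact:product}. It contains
\((x',x')\) for a point \(x'\in P\cap V\cap\dn x\). So there is an open
\(V'\ni x'\) such that any two points of \(V'\cap P\) have a common
lower bound in \(V\). By \ref{D1} the same holds for any two points of
\(V'\). Since \(x\in V'\), it remains to shrink \(V'\) using local
compactness at \(x\).
\end{proof}

\begin{lemma}\label{lem:limit}
If \(O_0\rhd O_1\rhd\cdots\) are nonempty open sets, then
\(\bigcap_nO_n\) has a least element, and the sets \(O_n\) form a
neighbourhood base at that element.
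\end{lemma}

\begin{proof}
Choose compact saturated sets with \(O_{n+1}\subseteq K_n\subseteq O_n\),
and put \(K=\bigcap_nO_n=\bigcap_nK_n\). By \ref{fact:sober}, \(K\) is
nonempty and compact, and a closed set meeting every \(K_n\) meets
\(K\). For \(y,y'\in K\), the closed set \(\dn y\cap\dn y'\) meets every
\(O_n\), and therefore meets \(K\). Thus the closed sets \(\dn y\),
\(y\in K\), have the finite intersection property on \(K\). Compactness
gives a least element of \(K\). Every open neighbourhood of it contains
\(K\), hence some \(K_n\), hence \(O_{n+1}\).
\end{proof}

\begin{lemma}\label{lem:countable}
Let \(x\in X\).
\begin{enumerate}
\item\label{ct:directed}
If \(V_0,V_1,\ldots\) are open neighbourhoods of \(x\), the first
countable points of \(\dn x\cap\bigcap_kV_k\) form a directed set with
supremum \(x\).
\item\label{ct:baire}
If \(A_0,A_1,\ldots\) are lower sets with \(x\in\cl A_k\) for all
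\(k\), then \(x\in\cl\bigcap_kA_k\).
\end{enumerate}
\end{lemma}

\begin{proof}
Given a countable family \(\mathcal V\) of open neighbourhoods of
\(x\), choose neighbourhoods \(O_0\rhd O_1\rhd\cdots\) of \(x\) such
that each member of \(\mathcal V\) contains some \(O_n\).
Lemma~\ref{lem:limit} gives a first countable point in
\(\dn x\cap\bigcap\mathcal V\). Let \(\mathcal V\) contain all the
\(V_k\). Adding countable bases at two first countable points below
\(x\) gives directedness. Adding an arbitrary neighbourhood of \(x\)
shows that the supremum is \(x\).

For \ref{ct:baire}, let \(O_0\) be an open neighbourhood of \(x_0=x\).
Given \(x_k\in O_k\cap\dn x\), we have \(x_k\in\cl A_k\), so we may
choose \(x_{k+1}\in O_k\cap A_k\cap\dn x_k\) and an open
\(O_{k+1}\lhd O_k\) containing \(x_{k+1}\). The points \(x_k\) decrease,
so all of them lie in \(\bigcap_nO_n\). The least element of this
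intersection therefore belongs to \(O_0\cap\bigcap_kA_k\).
\end{proof}

\subsection{Increasing sequences and the Scott topology}
\label{subsec:states}

Fix a first countable point \(q\), a decreasing base \((W_i)_{i\in\NN}\)
of open neighbourhoods of \(q\), and a lower set \(A\) with
\(q\in\cl A\). A \emph{state of length \(m\)} is a family
\(\pi=(x_i,O_i)_{i\leq m}\) of points and open sets with
\[
 x_i\in A\cap\dn q,\qquad x_i\in O_i\subseteq W_i,\qquad
 x_0\leq\cdots\leq x_m,\qquad O_0\supseteq\cdots\supseteq O_m.
\]
A \emph{lowering} of \(\pi\) is a state \((x_i',O_i')_{i\leq m}\) with
\(x_i'\leq x_i\) and \(O_i'\subseteq O_i\). A \emph{successor} of
\(\pi\) is a state \((x_i',O_i')_{i\leq m+1}\) with \(x_i'\leq x_i\) and
\(O_i'\lhd O_i\) for \(i\leq m\). A successor of a lowering of \(\pi\)
is a successor of \(\pi\).

\begin{lemma}\label{lem:states}
\leavevmode
\begin{enumerate}
\item\label{st:lower}
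For each state \(\pi\) there is an open set \(\Omega(\pi)\ni q\) such
that, for every \(y\in\Omega(\pi)\), some lowering of \(\pi\) has all
its points below \(y\).
\item\label{st:successor}
There is a state of length \(0\), and every state has a successor.
\item\label{st:limit}
Suppose that \(\pi_m=(x_i^m,O_i^m)_{i\leq m}\) and that \(\pi_{m+1}\)
is a successor of \(\pi_m\) for every \(m\in\NN\). Then there is a
sequence \(r_i\uparrow q\) in \(A\) with \(r_i\in O_i^m\) and
\(r_i\leq x_i^m\) whenever \(i\leq m\).
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{st:lower}, put \(\Omega_{-1}=X\) and
\(\Omega_i=\up(\Omega_{i-1}\cap O_i\cap\dn x_i)\). By induction and
Lemma~\ref{lem:lower}, \(\Omega_i\) is an open neighbourhood of
\(x_i\). Take \(\Omega(\pi)=\Omega_m\). Starting from
\(x'_{m+1}=y\in\Omega_m\), choose \(x_i'\leq x'_{i+1}\) in
\(\Omega_{i-1}\cap O_i\cap\dn x_i\) for \(i=m,\ldots,0\). Then
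\((x_i',O_i)_{i\leq m}\) is the required lowering.

Every neighbourhood of \(q\) meets \(A\cap\dn q\), so a state of length
\(0\) exists. Given \(\pi\) of length \(m\), choose
\(x'_{m+1}\in\Omega(\pi)\cap W_{m+1}\cap A\cap\dn q\), and lower the
points of \(\pi\) to points \(x_i'\leq x'_{m+1}\). Choose open sets
\(x_i'\in V_i\lhd O_i\). Setting \(O_i'=V_0\cap\cdots\cap V_i\) for
\(i\leq m\) and \(O'_{m+1}=O'_m\cap W_{m+1}\) gives a successor.

For \ref{st:limit}, let \(r_i\) be the least element of
\(\bigcap_{m\geq i}O_i^m\). This intersection contains every \(x_i^m\),
since both \(x_i^m\) and \(O_i^m\) decrease with \(m\). Hence
\(r_i\leq x_i^m\), and \(r_i\in A\cap\dn q\cap W_i\). The intersection
also contains \(r_{i+1}\), because \(O_{i+1}^m\subseteq O_i^m\). Thus
\(r_i\leq r_{i+1}\). The supremum is below \(q\) and belongs to every
\(W_i\), so it equals \(q\).
\end{proof}

\begin{proposition}\label{prop:scott}
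The topology of \(X\) is its Scott topology, so \(X\) is a realization.
Every realization is core-compact and meet-continuous.
\end{proposition}

\begin{proof}
Let \(A\subseteq X\) be Scott closed and let \(x\in\cl A\). A first
countable \(q\leq x\) lies in \(\cl A\), and hence in \(A\) by
Lemma~\ref{lem:states}. Lemma~\ref{lem:countable}\ref{ct:directed} now
gives \(x\in A\). Thus Scott-closed sets are closed, and the converse is
\ref{fact:sober}.

A realization \(D\) is core-compact since \(\sigma(D)\cong\sigma(P)\).
If \(E\subseteq D\) is directed and \(x\leq\sup E\), then
\(x\in\cl\dn E\). Every open \(V\ni x\) meets \(\dn x\cap\dn E\) by
Lemma~\ref{lem:lower}\ref{low:closure}, and it does so in a point of
\(D\) by \ref{D1}. Hence \(D\) is meet-continuous.
\end{proof}

\section{The layer-selection lemma}\label{sec:selection}

A \emph{cell} is the intersection of a closed subset of \(X\) with
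countably many open subsets. Cells are closed under directed suprema,
because open sets are upper. The following statement contains
everything that the construction needs from a failure of continuity.

\begin{proposition}[Layer selection]\label{prop:selection}
Let \(p\in X\) be first countable and not a point of continuity. There
are an open neighbourhood \(U\) of \(p\), a well-ordered set \(\Lambda\)
with \(|\Lambda|\leq\cc\), a labelling \(\ell:\Lambda\to\cc\), and
cells \(H_i^\alpha\) \((\alpha\in\Lambda,\ i\in\NN)\) with the
following properties. Put \(R=U\cap\dn p\) and
\(H^\alpha=\bigcup_iH_i^\alpha\).
\begin{enumerate}
\item\label{sel:order}
Each \(H^\alpha\) is contained in \(R\setminus\{p\}\). If
\(\alpha<\beta\), \(x\in H^\alpha\) and \(y\in H^\beta\), then
\(x\nleq y\).
\item\label{sel:sequence}
Let \(q\in R\) be first countable, let \(A\) be a lower set with
\(q\in\cl A\), and let \(V_0,V_1,\ldots\) be open neighbourhoods of
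\(q\). For every label \(\lambda<\cc\) there are \(\alpha\in\Lambda\)
with \(\ell(\alpha)=\lambda\) and a sequence \(r_i\uparrow q\) such that
\[
 r_i\in A\cap V_i\cap H_i^\alpha\qquad(i\in\NN).
\]
\end{enumerate}
\end{proposition}

We prove this in the appendix. By \ref{sel:order}, the layers
\(H^\alpha\) are pairwise disjoint.

\section{The selected sub-dcpos}\label{sec:subdcpos}

Fix \(p\) and the data of Proposition~\ref{prop:selection}. Present each
\(H_i^\alpha\) as an intersection of one closed set and countably many
open sets. At most \(\cc\) sets occur in these presentations. Let
\(\mathcal F\) consist of all their countable intersections, including
\(X\); then \(|\mathcal F|\leq\cc\). For every \(F\in\mathcal F\) fix a
representation
\[
 F=C^F\cap\bigcap_iV_i^F,\qquad V_0^F\supseteq V_1^F\supseteq\cdots,
\]
with \(C^F\in\mathcal F\) closed and \(V_i^F\in\mathcal F\) open, and
put \(F_i=C^F\cap V_i^F\).

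Choose a set \(\Theta\) of cardinality \(\cc\) disjoint from
\(\mathcal F\). After composing \(\ell\) with a bijection, we may take
\(\mathcal F\cup\Theta\) as the set of labels. A layer labelled \(F\)
will supply sequences converging to points of \(F\), while layers
labelled in \(\Theta\) will supply density. Define
\[
 T_i^\alpha=
 \begin{cases}
  H_i^\alpha\cap F_i,&\ell(\alpha)=F\in\mathcal F,\\
  H_0^\alpha,&\ell(\alpha)\in\Theta,
 \end{cases}
 \qquad\quad T^\alpha=\bigcup_iT_i^\alpha.
\]
Every \(T_i^\alpha\) belongs to \(\mathcal F\), and so is itself a label.

For nonempty \(I\subseteq\Theta\), let \(\mathcal L_I\) be the smallest
set of labels that contains \(I\) and contains all \(T_i^\alpha\)
whenever it contains \(\ell(\alpha)\). Put
\begin{equation}\label{eq:D}
 D_I=(X\setminus R)\cup\bigcup\{T^\alpha:\ell(\alpha)\in\mathcal L_I\}.
\end{equation}
Then \(p\notin D_I\). By minimality, \(\mathcal L_I\cap\Theta=I\) and
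\begin{equation}\label{eq:cover}
 D_I\cap R=\bigcup\{F:F\in\mathcal L_I\cap\mathcal F\}.
\end{equation}

\begin{proposition}\label{prop:subdcpo}
Each \(D_I\) is a sub-dcpo of \(X\).
\end{proposition}

\begin{proof}
Let \(E\subseteq D_I\) be directed. There is nothing to prove unless
\(\sup E\in R\). In that case we may pass to a cofinal subset and assume
\(E\subseteq R\). Let \(\alpha\) be least such that \(H^\alpha\) meets
\(E\), and take \(x\in E\cap H^\alpha\). By minimality and
Proposition~\ref{prop:selection}\ref{sel:order}, the set
\(E\cap\up x\) lies in \(H^\alpha\). Since the layers are disjoint, we
may therefore assume \(E\subseteq T^\alpha\), with
\(\ell(\alpha)\in\mathcal L_I\).

If some \(E\cap T_i^\alpha\) is cofinal in \(E\), then \(\sup E\) lies
in the cell \(T_i^\alpha\subseteq D_I\). This covers the case
\(\ell(\alpha)\in\Theta\). Otherwise
\(\ell(\alpha)=F\in\mathcal F\), and for each \(k\) directedness gives
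\(e\in E\) such that \(E\cap\up e\) misses
\(T_0^\alpha\cup\cdots\cup T_k^\alpha\). Then
\(E\cap\up e\subseteq F_k\), and so \(\sup E\in F_k\). Consequently
\(\sup E\in\bigcap_kF_k=F\), and \(F\subseteq D_I\) by \eqref{eq:cover}.
\end{proof}

\begin{proposition}\label{prop:realization}
Each \(D_I\) is a realization, and distinct sets \(I\) give distinct
sets \(D_I\).
\end{proposition}

\begin{proof}
To verify \ref{D1}, let \(x\in V\) with \(V\) open. If \(x\notin R\),
then \(x\in D_I\). Otherwise choose a first countable
\(q\in V\cap U\cap\dn x\). Apply
Proposition~\ref{prop:selection}\ref{sel:sequence} with \(A=X\), all
\(V_i=V\), and a label in \(I\). The resulting point \(r_0\) lies in
\(H_0^\alpha\cap V\cap\dn x\subseteq D_I\cap V\cap\dn x\).

To verify \ref{D2}, let \(A\) be Scott closed in \(D_I\) and let
\(x\in D_I\cap\cl A\). Note that \(D_I\cap\dn A=A\). By
\eqref{eq:cover}, \(x\) lies in a cell \(F\subseteq D_I\) which is
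either the open set \(X\setminus\dn p\), the closed set
\(\dn p\setminus U\), or a member of \(\mathcal L_I\). By
Lemma~\ref{lem:countable}\ref{ct:directed}, the first countable points
of \(F\cap\dn x\) form a directed set with supremum \(x\). It suffices
to prove that each such point \(q\) belongs to \(A\).

We have \(q\in\cl\dn A\). For the first two kinds of \(F\),
Lemma~\ref{lem:states} gives \(r_i\uparrow q\) in \(\dn A\), and this
sequence is eventually in \(F\). If \(F\in\mathcal L_I\), then
\(q\in R\). Apply Proposition~\ref{prop:selection}\ref{sel:sequence}
to \(\dn A\), the neighbourhoods \(V_i^F\), and the label \(F\). Since
\(r_i\leq q\in C^F\), the resulting sequence satisfies
\[
 r_i\in\dn A\cap F_i\cap H_i^\alpha=\dn A\cap T_i^\alpha
 \subseteq\dn A\cap D_I.
\]
In all cases the sequence is eventually in \(A\), so \(q\in A\).

Finally, every \(\lambda\in\Theta\) labels some \(\alpha\) with
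\(H_0^\alpha\neq\varnothing\), by \ref{sel:sequence} with \(q=p\). This
cell is contained in \(D_I\) if \(\lambda\in I\), and is disjoint from
\(D_I\) otherwise. Hence \(D_I\) determines \(I\).
\end{proof}

\begin{theorem}\label{thm:main}
Let \(P\) be a core-compact meet-continuous dcpo, and let \(X\) be the
sobrification of \(\Sigma P\).
\begin{enumerate}
\item\label{main:sober}
The space \(X\) is the Scott space of a locally compact sober
meet-continuous dcpo, and \(\Gamma(X)\cong\Gamma(P)\).
\item\label{main:delete}
If \(P\) is not continuous, then \(X\) has at least \(2^\cc\) proper
sub-dcpos \(D\) for which restriction induces isomorphisms
\[
 \sigma(X)\cong\sigma(D),\qquad\Gamma(X)\cong\Gamma(D).
\]
Each of them is core-compact and meet-continuous, and none is sober or
locally compact.
\item\label{main:equivalence}
The following are equivalent: \(P\) is continuous; \(P\) is
\(C_\sigma\)-unique; every dcpo \(Q\) with \(\Gamma(Q)\cong\Gamma(P)\)
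is sober.
\item\label{main:count}
Suppose that \(P\) is second countable and not continuous. Then there
are exactly \(2^\cc\) isomorphism types of dcpos \(Q\) with
\(\Gamma(Q)\cong\Gamma(P)\). A point of \(X\) belongs to all
realizations if and only if it is a point of continuity.
\end{enumerate}
\end{theorem}

\begin{proof}
Part \ref{main:sober} is Proposition~\ref{prop:scott}.

Suppose that \(P\) is not continuous. By Lemma~\ref{lem:continuity},
there are \(x\in X\) and an open \(V\ni x\) such that no \(a\in V\)
satisfies \(x\in\intr\up a\). Choose a first countable
\(p\in V\cap\dn x\). Since open sets are upper, no \(a\in V\) satisfies
\(p\in\intr\up a\). Thus Proposition~\ref{prop:selection} applies to
\(p\), and Proposition~\ref{prop:realization} gives \(2^\cc\)
realizations omitting \(p\). They are core-compact and meet-continuous
by Proposition~\ref{prop:scott}, and non-sober by
Lemma~\ref{lem:transfer}. They are not locally compact, because every
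locally compact meet-continuous dcpo is sober
\cite[Section~5]{He2026a}. This proves \ref{main:delete}.

If \(P\) is continuous, then \ref{fact:continuous} and
Lemma~\ref{lem:continuity} show that \(P=X\) is the only realization.
The other two conditions in \ref{main:equivalence} follow. If \(P\) is
not continuous, there are both a sober and a non-sober realization, so
both conditions fail.

In \ref{main:count}, \(X\) is second countable, so it has at most
\(\cc\) points and at most \(\cc\) open sets. In particular, there are
at most \(2^\cc\) realizations. A homeomorphism of \(X\) is determined
by the images of the members of a countable base, so there are at most
\(\cc\) homeomorphisms. By Lemma~\ref{lem:transfer}, an isomorphism
type contains at most \(\cc\) realizations. Part \ref{main:delete} now
gives exactly \(2^\cc\) types. Since every point of \(X\) is first
countable, the last assertion follows from Lemma~\ref{lem:continuity}
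and Proposition~\ref{prop:realization}.
\end{proof}

Without second countability, we do not claim that the sub-dcpos in
\ref{main:delete} are pairwise non-isomorphic.

\begin{corollary}\label{cor:semilattice}
A compact Hausdorff topological meet-semilattice with a greatest
element is \(C_\sigma\)-unique if and only if it is a continuous
lattice. If it is not continuous, it has a proper non-sober sub-dcpo
with an isomorphic lattice of Scott-closed sets.
\end{corollary}

\begin{proof}
Such a semilattice is a meet-continuous complete lattice
\cite[Section~VI-1]{CLD2003}. Its Scott-open sets are its open upper
sets \cite[Theorem~13]{Lawson1973}, and the open upper sets of a
compact pospace form a locally compact sober topology
\cite[Section~VI-6]{CLD2003}. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:chen}
The corollary applies to Lawson's non-continuous compact semilattices
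\cite{Lawson1970} and to the lattice \(L\) of
\cite[Section~4]{Chen2026}. In the notation of that paper, let
\((t,A)\in L\) with \(t>0\), and choose \(z_j\in A_j\) for every \(j\).
The points of height \(1-1/j\) whose configurations omit only \(z_j\),
in coordinate \(j\), converge to \(\top_L\). None of them is above
\((t,A)\), so \(\top_L\) is not a point of continuity. Taking
\(p=\top_L\) recovers \cite[Theorem~6.4]{Chen2026}, now with \(2^\cc\)
pairwise non-isomorphic sub-dcpos. They are all compact and second
countable, since these properties depend only on the open-set lattice.
\end{remark}

\section{The two hypotheses}\label{sec:hypotheses}

Core-compactness cannot be removed from
Theorem~\ref{thm:main}\ref{main:equivalence}. Let \(K\) consist of the
maps \(f:\NN_{>0}\to\NN_{>0}\cup\{\infty\}\) with only finitely many
finite values, ordered pointwise. Chen and He proved that \(K\) is
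sober and \(C_\sigma\)-unique \cite[Section~5]{ChenHe2026}. It is
meet-continuous, because binary meets and directed suprema are
pointwise. It is not continuous. Indeed, if \(f(i)=\infty\), the maps
equal to \(n\) at \(i\) and to \(\infty\) elsewhere increase to the
top, and none is above \(f\). So no element is way below the top.

Meet-continuity cannot be removed either, even if continuity is
weakened to quasicontinuity in the conclusion.

\begin{proposition}\label{prop:side}
Every locally compact sober dcpo \(L\) is a Scott-open subspace of a
locally compact sober \(C_\sigma\)-unique dcpo \(L^+\). In particular,
a locally compact sober \(C_\sigma\)-unique dcpo need not be
quasicontinuous.
\end{proposition}

\begin{proof}
For each \(x\in L\), adjoin a new minimal point \(u_x\) whose strict
upper set is \(\up_Lx\). A directed subset of the resulting poset
\(L^+\) is a singleton \(\{u_x\}\) or is eventually in \(L\). Hence
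\(L^+\) is a dcpo, and its Scott-open sets are the sets
\(V\cup\{u_x:x\in S\}\) with \(S\subseteq V\in\sigma(L)\). If \(K\) is a
compact neighbourhood of \(x\) in \(L\), then \(K\) and
\(K\cup\{u_x\}\) are compact neighbourhoods of \(x\) and \(u_x\),
respectively. Such sets form bases, so \(L^+\) is locally compact.

Let \(C\) be irreducible and closed. If \(u_x\in C\) but \(x\notin C\),
then \(\{u_x\}\) and \(C\setminus\{u_x\}\) are closed, so
\(C=\{u_x\}\). If there is no such \(x\), then \(C\) is the closure of
the irreducible closed subset \(C\cap L\) of \(L\), and is principal.
Thus \(L^+\) is sober.

Let \(D\subseteq L^+\) be a realization. By \ref{D1} it contains every
\(u_x\). Suppose that \(x\in L\setminus D\). Then
\(A=(D\cap\dn x)\setminus\{u_x\}\) is Scott closed in \(D\), because
\(u_x\) is minimal and no member of \(A\) is above it. Applying
\ref{D1} to open subsets of \(L\) gives \(x\in\cl A\). Hence
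\(u_x\in\cl A\), contrary to \ref{D2}. So \(D=L^+\), and \(L^+\) is
\(C_\sigma\)-unique.

Now take \(L\) from Remark~\ref{rem:chen}. Being meet-continuous and
non-continuous, it is not quasicontinuous \cite[Section~III-3]{CLD2003}.
Quasicontinuity passes to Scott-open subsets, so \(L^+\) is not
quasicontinuous.
\end{proof}

\appendix
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}
\section{Proof of the layer-selection lemma}\label{app:selection}

Let \(X\) be as in Section~\ref{sec:ambient} and \(p\) as in
Proposition~\ref{prop:selection}. Fix a base
\(N_0\rhd N_1\rhd\cdots\) of open neighbourhoods of \(p\). Call a lower
set \emph{dense} if its closure contains \(p\).

The layers will have two indices. The first is a rank in a tower of
dense lower sets. A rank of additivity type is also used, in a
different setting, in \cite[Section~3]{He2026b}. The second index is a
tag that separates continuum many layers of equal rank.

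\begin{lemma}\label{lem:tower}
There are a regular uncountable cardinal \(\kappa\leq\cc\), an open
\(U\ni p\), and points \(y_n^\xi\in N_n\) \((\xi<\kappa,\ n\in\NN)\)
such that the sets \(Z^\xi=\bigcup_n\dn y_n^\xi\) decrease with
\(\xi\), and
\[
 p\notin Z^0,\qquad U\cap\bigcap_{\xi<\kappa}Z^\xi=\varnothing.
\]
\end{lemma}

\begin{proof}
Choose a compact neighbourhood \(K\) of \(p\) such that no \(a\in K\)
satisfies \(p\in\intr\up a\). For each \(n\), the open sets
\(X\setminus\dn y\), \(y\in N_n\), cover \(K\). Thus there is a finite
\(Y_n\subseteq N_n\) such that no point of \(K\) is below all of
\(Y_n\). The lower sets \(\bigcup_n\dn f(n)\), for
\(f\in\prod_nY_n\), are dense, and their intersection misses \(K\).

Let \(\kappa\) be the least cardinality of a family of dense lower sets
whose intersection is not dense. We have just shown \(\kappa\leq\cc\),
and Lemma~\ref{lem:countable}\ref{ct:baire} gives \(\kappa>\aleph_0\).
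If \(\kappa\) were singular, intersecting initial segments of such a
family would give a family of the same kind of size
\(\operatorname{cf}\kappa\). So \(\kappa\) is regular.

Take such a family \((G_\xi)_{\xi<\kappa}\) and an open \(U\ni p\)
missing its intersection. We may include the dense lower set
\(G_0=X\setminus\up p\). Recursively choose
\[
 y_n^\xi\in N_n\cap G_\xi\cap\bigcap_{\eta<\xi}Z^\eta.
\]
This is possible because each earlier \(Z^\eta\) is dense and fewer
than \(\kappa\) dense lower sets are involved. Then
\(Z^\xi\subseteq G_\xi\cap Z^\eta\) for \(\eta<\xi\).
\end{proof}

Put \(R=U\cap\dn p\) and, for \(x\in U\), let
\(\rho(x)=\min\{\xi:x\notin Z^\xi\}\). Let \(S\) be the set of ordinals
\(\delta<\kappa\) of cofinality \(\omega\). For each \(\delta\in S\), fix
a strictly increasing sequence \((\xi_j^\delta)_{j\in\NN}\) cofinal in
\(\delta\), and put
\[
 w_j^\delta=y_j^{\xi_j^\delta}\in N_j.
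\]
Downward induction on \(a\), using \(N_a\lhd N_{a-1}\), shows that
\begin{equation}\label{eq:block}
 w_a^\delta,\ldots,w_b^\delta
 \text{ have a common lower bound in }N_{a-1}
 \qquad(1\leq a\leq b).
\end{equation}

\begin{definition}
A \emph{tag} is a sequence \(t=(a_m,b_m,c_m)_{m\in\NN}\) of triples of
natural numbers with \(a_m\leq b_m<c_m<a_{m+1}\). Using integer
intervals, put
\[
 B_i(t)=\bigcup_{m\geq i}[a_m,b_m],\qquad J(t)=\{c_m:m\in\NN\}.
\]
A \emph{fan} is a continuous map \(s\mapsto t_s\) from \(2^\NN\) to the
space of tags, with the product topology, such that the sets
\(\NN\setminus B_0(t_s)\) have pairwise finite intersections.
\end{definition}

For \(\delta\in S\), a tag \(t\) and \(i\in\NN\), define the cell
\[
 H_i(\delta,t)=(R\setminus Z^\delta)
  \cap\bigcap_{j\in B_i(t)}\dn w_j^\delta
  \cap\bigcap_{j\in J(t)}(X\setminus\dn w_j^\delta).
\]
A point of this cell is below \(w_j^\delta\) for infinitely many \(j\),
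so it belongs to \(Z^\xi\) for every \(\xi<\delta\). Hence
\begin{equation}\label{eq:rank}
 \rho(x)=\delta\qquad(x\in H_i(\delta,t)).
\end{equation}

The next lemma is the main step. Lowering a state may increase the
ranks of its points in an uncontrolled way. We keep the ranks below
\(\delta\) at all finite stages by working in an elementary submodel;
see \cite[Chapter~12]{Jech2003} for this notion.

\begin{lemma}\label{lem:fan}
Let \(q\), \(A\) and \((V_i)\) be as in
Proposition~\ref{prop:selection}\ref{sel:sequence}. There are
\(\delta\in S\) and a fan \((t_s)\) such that, for every
\(s\in2^\NN\), some sequence \(r_i\uparrow q\) satisfies
\(r_i\in A\cap V_i\cap H_i(\delta,t_s)\) for all \(i\).
\end{lemma}

\begin{proof}
Choose a decreasing open base \((W_i)\) at \(q\) with
\(W_i\subseteq U\cap V_i\), and use the states of
Subsection~\ref{subsec:states}. Let \(\chi\) be a sufficiently large
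regular cardinal. Take an elementary submodel \(M\) of
\((H(\chi),\in)\) having as elements \(X\), its topology, \(q\), \(A\),
\(U\), \(\kappa\) and the families \((W_i)\) and \((y_n^\xi)\), such
that
\[
 \delta=M\cap\kappa\in S.
\]
To obtain \(M\), take the union of an increasing sequence of elementary
submodels \(M_n\) of size less than \(\kappa\), with
\(\sup(M_n\cap\kappa)+1\subseteq M_{n+1}\); this uses that \(\kappa\)
is regular and uncountable. Every \(y_n^\xi\) with \(\xi<\delta\)
belongs to \(M\), and so does every \(w_j^\delta\). Also
\(\rho(x)<\delta\) for all \(x\in U\cap M\).

For every finite binary word \(v\), we construct a state
\(\pi_v\in M\) of length \(|v|\) and an integer \(a_v\geq1\) with
\begin{equation}\label{eq:room}
 N_{a_v-1}\subseteq\Omega(\pi_v).
\end{equation}
All sufficiently large integers satisfy \eqref{eq:room}, because
\(\Omega(\pi_v)\) contains \(q\) and hence \(p\). For nonempty \(v\) we
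also choose integers \(b_v<c_v<a_v\). Start with any state
\(\pi_\varnothing\in M\) of length \(0\) and a suitable
\(a_\varnothing\), and treat the other words one at a time, in order of
length.

Let \(v\) be the next word, let \(u\) be its immediate predecessor, and
put \(m=|u|\). Choose \(b_v\) larger than all integers chosen so far.
By \eqref{eq:block}, \eqref{eq:room} and
Lemma~\ref{lem:states}\ref{st:lower}, the state \(\pi_u\) has a lowering
\((x_i,O_i)_{i\leq m}\) with
\begin{equation}\label{eq:below}
 x_i\leq w_j^\delta\qquad(i\leq m,\ a_u\leq j\leq b_v).
\end{equation}
This requirement has finitely many parameters, all in \(M\), so we may
choose the lowering in \(M\). Then \(\eta=\rho(x_0)<\delta\). Choose
\(c_v>b_v\) with \(\xi_{c_v}^\delta\geq\eta\). Both \(w_{c_v}^\delta\)
and \(y_m^\delta\) lie in \(Z^\eta\), so there are \(n,n'\) with
\(w_{c_v}^\delta\leq y_n^\eta\) and \(y_m^\delta\leq y_{n'}^\eta\). The
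open set
\[
 O=X\setminus(\dn y_n^\eta\cup\dn y_{n'}^\eta)
\]
belongs to \(M\). It contains \(x_0\), since \(x_0\notin Z^\eta\), and
therefore contains all the \(x_i\). Moreover,
\begin{equation}\label{eq:not-below}
 z\nleq w_{c_v}^\delta\quad\text{and}\quad z\nleq y_m^\delta
 \qquad(z\in O).
\end{equation}
Thus \((x_i,O_i\cap O)_{i\leq m}\) is a lowering of \(\pi_u\) in \(M\).
Let \(\pi_v\in M\) be a successor of it, and choose \(a_v>c_v\)
satisfying \eqref{eq:room}. This completes the recursion.

For \(s\in2^\NN\), write \(s|m\) for its initial word of length \(m\),
and put
\[
 t_s=\bigl(a_{s|m},\,b_{s|(m+1)},\,c_{s|(m+1)}\bigr)_{m\in\NN}.
\]
This is a tag depending continuously on \(s\), and
\[
 \NN\setminus B_0(t_s)
 =[0,a_\varnothing)\cup\bigcup_{m\geq1}(b_{s|m},a_{s|m}).
\]
The intervals \((b_v,a_v)\) are pairwise disjoint by the choice of the
\(b_v\). Distinct branches share only finitely many words, so
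\((t_s)\) is a fan.

Fix \(s\), and apply Lemma~\ref{lem:states}\ref{st:limit} to the states
\(\pi_{s|m}\). We obtain \(r_i\uparrow q\) with
\(r_i\in A\cap W_i\), hence \(r_i\in V_i\cap R\). By \eqref{eq:below}
at the stages \(m\geq i\), we have \(r_i\leq w_j^\delta\) for every
\(j\in B_i(t_s)\). The point \(r_0\) belongs to the set \(O\) used at
each stage along \(s\), and therefore so does \(r_i\). By
\eqref{eq:not-below}, \(r_i\) is below no \(w_j^\delta\) with
\(j\in J(t_s)\) and below no \(y_m^\delta\). Thus
\(r_i\in H_i(\delta,t_s)\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:selection}]
Fans exist by Lemma~\ref{lem:fan}, and there are at most \(\cc\) of
them, since they are continuous maps. Enumerate all pairs consisting of
a label and a fan as \((\lambda_\gamma,\Phi_\gamma)_{\gamma<\cc}\). We
recursively choose a tag \(t^\gamma\) in the range of \(\Phi_\gamma\)
such that
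\begin{equation}\label{eq:tags}
 J(t^{\gamma'})\cap B_0(t^\gamma)\text{ is infinite}
 \qquad(\gamma'<\gamma).
\end{equation}
By the definition of a fan, the infinite set \(J(t^{\gamma'})\) is
almost contained in \(\NN\setminus B_0(\Phi_\gamma(s))\) for at most
one \(s\). Fewer than \(\cc\) values of \(s\) are therefore excluded at
stage \(\gamma\), and the choice is possible.

Order \(\Lambda=S\times\cc\) lexicographically, and put
\[
 H_i^{(\delta,\gamma)}=H_i(\delta,t^\gamma),\qquad
 \ell(\delta,\gamma)=\lambda_\gamma.
\]
These cells lie in \(R\). They omit \(p\), by \eqref{eq:rank} and
\(\rho(p)=0\). Let \((\delta',\gamma')<(\delta,\gamma)\), and take
\(x\in H_k^{(\delta',\gamma')}\) and \(y\in H_i^{(\delta,\gamma)}\). If
\(\delta'<\delta\), then \(y\in Z^{\delta'}\) and
\(x\notin Z^{\delta'}\), so \(x\nleq y\). If \(\delta'=\delta\), then
\(\gamma'<\gamma\), and \eqref{eq:tags} gives some
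\(j\in J(t^{\gamma'})\cap B_i(t^\gamma)\). Now \(y\leq w_j^\delta\)
and \(x\nleq w_j^\delta\), so again \(x\nleq y\). This proves
\ref{sel:order}.

For \ref{sel:sequence}, take \(\delta\) and a fan \(\Phi\) from
Lemma~\ref{lem:fan}, and choose \(\gamma\) with
\((\lambda_\gamma,\Phi_\gamma)=(\lambda,\Phi)\). That lemma supplies a
sequence for every tag of \(\Phi\), in particular for \(t^\gamma\).
Hence \(\alpha=(\delta,\gamma)\) is as required.
\end{proof}

\end{document}
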